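\documentclass[a4paper,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\near}[1]{\langle#1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\AP}{\mathcal{A}}

\begin{document}
\title{The abelian period sets of Sturmian words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the set of minimum abelian periods of the factors of every Sturmian word. Peltomäki proved that each such period is a multiple of a denominator of a convergent of the slope or a denominator of a semiconvergent. We show that one explicit inequality decides whether each of these candidates occurs. This solves his characterization problem and proves his conjecture on the slope $[0;\overline{2}]$. It also implies that the abelian period set determines the slope. For every $\kappa\geq2$, the same method determines the $\kappa$-abelian period set up to finitely many elements.

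\medskip
\noindent{\footnotesize\emph{Keywords}: Sturmian word, continued fraction, abelian period, $k$-abelian equivalence, lattice}
\end{abstract}

\section{Introduction}
A finite word has period $m$ if it is a factor of a power of a word of length $m$. Collecting the least periods of all nonempty factors of an infinite word gives its period set. For Sturmian words, this set was found by J.~Currie and K.~Saari.

We fix some notation to state their result. Throughout, $\alpha=[0;a_1,a_2,\ldots]$ is an irrational number in $(0,\frac12)$. This restriction is harmless, since exchanging the two letters turns the slope $\alpha$ into $1-\alpha$. The denominators of the convergents of $\alpha$ are denoted by $q_k$, and $q_{k+1,\ell}=\ell q_k+q_{k-1}$. For $k\geq1$ and $1\leq\ell<a_{k+1}$, the numbers $q_{k+1,\ell}$ are the denominators of the semiconvergents. We write $\norm{x}$ for the distance from $x$ to $\Z$.

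\begin{theorem}[{\cite[Cor.~3]{CS}}]
The period set of a Sturmian word of slope $\alpha$ consists of the numbers $q_{k+1,\ell}$ with $k\geq0$ and $1\leq\ell\leq a_{k+1}$.
\end{theorem}

An abelian power of period $m$ is a product of words of length $m$ that are anagrams of each other, and the factors of such a product are said to have abelian period $m$. The notion goes back to S.~Constantinescu and L.~Ilie \cite{CI}. Let $\AP_\alpha$ be the abelian period set of a Sturmian word of slope $\alpha$, that is, the set of minimum abelian periods of its nonempty factors. G.~Fici et al.\ \cite{Fetal} showed that for the Fibonacci word this is the set of Fibonacci numbers. J.~Peltomäki then found a necessary condition valid for all slopes.

\begin{theorem}[{\cite[Thm.~1.4]{P}}]\label{thm:old}
Every element of $\AP_\alpha$ has the form $tq_k$ with $k\geq0$ and $1\leq t\leq a_{k+1}$, or the form $q_{k+1,\ell}$ with $k\geq1$ and $1\leq\ell<a_{k+1}$.
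\end{theorem}

Peltomäki also proved that every $q_k$ occurs, and that $q_{k+1,1}$ or $2q_k$ occurs if $a_{k+1}>1$. His computer experiments showed that candidates of both kinds can be missing, and he posed the exact description of $\AP_\alpha$ as an open problem; see also the survey \cite[Sect.~7.3]{FP}. Our main result solves this problem.

\begin{theorem}\label{thm:main}
The set $\AP_\alpha$ consists of exactly the following numbers, where $k\geq1$ and $1\leq\ell<a_{k+1}$:
\begin{enumerate}[(i)]
\item the numbers $1,2,\ldots,a_1$ and the numbers $q_k$;
\item the numbers $q_{k+1,\ell}$ such that $(2q_k-1)\norm{q_{k+1,\ell}\alpha}<1$;
\item the numbers $(\ell+1)q_k$ such that $(2q_{k+1,\ell}-1)\norm{q_k\alpha}<1$.
\end{enumerate}
\end{theorem}

The two inequalities are obtained from each other by exchanging $q_k$ and $q_{k+1,\ell}$. We shall see that (iii) holds when $\ell<a_{k+1}/2$ and fails when $\ell>a_{k+1}/2$, and that at least one of (ii) and (iii) always holds. The proof does not use Theorem~\ref{thm:old}, so it also gives a new proof of that result. As a special case, we obtain the conjecture stated in \cite[Sect.~5]{P}.

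\begin{corollary}\label{cor:pell}
If $\alpha=[0;\overline{2}]$, then every number listed in Theorem~\ref{thm:old} belongs to $\AP_\alpha$.
\end{corollary}

In fact we find all slopes with this property (Corollary~\ref{cor:sharp}). We also show that different slopes have different abelian period sets (Theorem~\ref{thm:rigid}).

A second problem left open in \cite{P} concerns $\kappa$-abelian equivalence, in which all factors of length at most $\kappa$ are counted. The direct analogue of Theorem~\ref{thm:old} is false there: a factor of the Fibonacci word has minimum $7$-abelian period $16$ \cite[Sect.~6]{P}. We prove that such exceptions are finite in number, and we give an exact criterion for all large periods. Let $\near{x}$ denote the integer nearest to $x$.

\begin{theorem}\label{thm:kappa}
Let $\kappa\geq2$, and let $L$ be the length of the longest arc into which the points $i\alpha$, $\abs{i}<\kappa$, divide the circle $\R/\Z$. There exists $k_0=k_0(\alpha,\kappa)$ such that the minimum $\kappa$-abelian periods of factors of slope $\alpha$ that are at least $q_{k_0}$ are exactly the following numbers, where $k\geq k_0$ and $1\leq\ell<a_{k+1}$:
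\begin{enumerate}[(i)]
\item the numbers $q_k$;
\item the numbers $q_{k+1,\ell}$ such that $(2\near{Lq_k}-1)\norm{q_{k+1,\ell}\alpha}<L$;
\item the numbers $(\ell+1)q_k$ such that $(2\near{Lq_{k+1,\ell}}-1)\norm{q_k\alpha}<L$.
\end{enumerate}
\end{theorem}

The study of abelian powers in Sturmian words through rotations and continued fractions is due to \cite{Fetal,RSV}, and it was extended to the $\kappa$-abelian setting in \cite{PW}. We lift the rotation to a planar lattice. This records the position of a repetition as well as its length, and it lets us compare repetitions of different periods exactly.

Section~\ref{sec:prelim} contains the definitions and translates abelian repetitions into intervals that we call spans. Section~\ref{sec:lemmas} gives lemmas on spans, and Section~\ref{sec:idea} carries out the central comparison. Theorem~\ref{thm:main} and its consequences are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:kappa} in Section~\ref{sec:kappa}.

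\section{Preliminaries}\label{sec:prelim}
All words are over $\{0,1\}$. The length of $w$ is $\abs{w}$, and $\abs{w}_f$ is the number of occurrences of $f$ in $w$. The Parikh vector of $w$ is $(\abs{w}_0,\abs{w}_1)$. For other standard terminology, see \cite{Lo}.

\subsection{Continued Fractions}
Let $p_k/q_k$ be the convergents of $\alpha$, so that $q_{-1}=0$, $q_0=1$, and $q_{k+1}=a_{k+1}q_k+q_{k-1}$. Put $\theta_k=[0;a_{k+2},a_{k+3},\ldots]\in(0,1)$. We use the classical facts \cite[Ch.~X]{HW} that $q_k\alpha-p_k=(-1)^k\norm{q_k\alpha}$ for $k\geq0$, and that for $k\geq1$ we have $\abs{p_kq_{k-1}-p_{k-1}q_k}=1$ and
\begin{equation}\label{eq:cf}
\frac{1}{\norm{q_k\alpha}}=q_{k+1}+\theta_kq_k,\qquad
\norm{q_{k-1}\alpha}=(a_{k+1}+\theta_k)\norm{q_k\alpha}\leq\alpha .
\end{equation}
Since $a_1\geq2$, we also have $1\leq q_{k-1}<q_k$ for $k\geq1$.

\subsection{Sturmian Words}
Fix a real number $\rho\notin\Z+\alpha\Z$. For $i\in\Z$, put
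\[
h(i)=\lfloor\rho+i\alpha\rfloor,\qquad \xi_i=\rho+i\alpha-h(i),\qquad s_i=h(i+1)-h(i).
\]
Every Sturmian word of slope $\alpha$ has the same factors as the two-sided word $\s=(s_i)_{i\in\Z}$. We call them the \emph{factors of slope $\alpha$}. There are $i+1$ of them of length $i$. For integers $c\leq c'$, we write $\s[c,c']=s_c\cdots s_{c'-1}$. Then
\begin{equation}\label{eq:count}
\xi_{c'}-\xi_c=(c'-c)\alpha-\abs{\s[c,c']}_1 .
\end{equation}
Each of the conditions $\xi_i>1-\alpha$ and $\xi_{i+1}<\alpha$ is equivalent to $s_i=1$.

\subsection{Abelian Periods}
\begin{definition}
A word $w$ has \emph{abelian period} $m$ if it is a factor of a product of words of length $m$, called \emph{blocks}, that have a common Parikh vector. The least abelian period of $w$ is denoted by $\mu_w$.
\end{definition}

Clearly $\mu_w\leq\abs{w}$ for nonempty $w$. Both this definition and the variant in which $w$ must contain a whole block appear in \cite{P}. They give the same value of $\mu_w$, by the following lemma.

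\begin{lemma}
If $w$ has abelian period $m\leq\abs{w}$, then the blocks can be chosen so that one of them lies inside $w$.
\end{lemma}
\begin{proof}
Let the blocks have $p$ ones. If none lies inside $w$, then $w=ff'$, where $f$ is a proper suffix of a block and $f'$ is a proper prefix of a block. An occurrence in $w$ of a word of length $m$ is preceded by a prefix of $f$ and followed by a suffix of $f'$. So it can serve as a block if its Parikh vector dominates those of $f$ and $f'$. This is the case if it has $p$ ones.

Suppose that no factor of $w$ of length $m$ has $p$ ones. The counts for adjacent occurrences differ by at most $1$, so after possibly exchanging the letters, all such factors have fewer than $p$ ones. Take one with the most ones. It has at least as many ones as $f$ and as $f'$, and it has more than $m-p$ zeros, so it can serve as a block.
\end{proof}

\subsection{Spans}
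Consider the lattice $\Lambda=\{(i,i\alpha-p):i,p\in\Z\}$ and its coset $\Gamma=(0,\rho)+\Lambda$. We call the coordinates $x(z)$ and $y(z)$ of a point $z$ its \emph{position} and \emph{height}, and we call the line $y=0$ the \emph{axis}. The heights of the points of $\Gamma$ are dense in $\R$ and are never integers. The points of $\Gamma$ with height in $(0,1)$ are the points $(i,\xi_i)$.

Fix a vector $\omega=(n,L)\in\Lambda$ with $L>0$. For abelian periods, we take $\omega=(0,1)$. Other choices are needed only in Section~\ref{sec:kappa}.

\begin{definition}
Let $v=(m,\delta)\in\Lambda$ with $m\geq1$, and let $\sigma=\pm1$ be the sign of $\delta$. A point $z\in\Gamma$ is a \emph{$v$-crossing} if $z$ and $z+v$ are on opposite sides of the axis. For such a point, put
\[
e=\left\lceil\frac{L+\abs{y(z)}}{\abs{\delta}}\right\rceil,\qquad z'=z+ev-\sigma\omega .
\]
Thus $e$ is the unique integer for which $z'-v$ is a $v$-crossing. The open interval $(x(z),x(z'))$ is the \emph{$v$-span from $z$ to $z'$}. It has \emph{period} $m$ and $e$ \emph{steps}.
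\end{definition}

The length of this span is $em-\sigma n$. Since $\abs{y(z)}$ takes a dense set of values in $(0,\abs{\delta})$, we have
\begin{equation}\label{eq:steps}
\frac{L}{\abs{\delta}}<e<\frac{L}{\abs{\delta}}+2,\qquad\text{and the largest value of $e$ is }\left\lceil\frac{L}{\abs{\delta}}\right\rceil+1 .
\end{equation}
The \emph{chain} of the span consists of the points $z_j=z_0+jv$, $0\leq j\leq e$, where $z_0=z$ if $\delta>0$ and $z_0=z+\omega$ if $\delta<0$. The points $z_1,\ldots,z_{e-1}$ are exactly the points of $z_0+\Z v$ in the strip $0<y<L$. Conversely, every point of $\Gamma$ in this strip is an inner point of the chain of a $v$-span. If $\omega=(0,1)$, then the span equals $(x(z_0),x(z_e))$.

The next lemma is a form of the description of abelian powers in \cite[Sect.~4]{Fetal} that also accounts for the incomplete blocks at the two ends.

\begin{lemma}\label{lem:dictionary}
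Let $\omega=(0,1)$, $w=\s[c,c']$, and $v=(m,\delta)$, where $\delta=m\alpha-p$ and $p\in\Z$.
\begin{enumerate}[(i)]
\item If $w$ has abelian period $m\leq\abs{w}$ and the blocks have $p$ ones, then $[c,c']$ lies in a $v$-span.
\item If $[c,c']$ lies in a $v$-span and $\alpha-1\leq\delta\leq\alpha$, then $w$ has abelian period $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $m\leq\abs{w}$, some $r\in[c,c']$ is a block boundary. Take the chain $z_0,\ldots,z_e$ that has $(r,\xi_r)$ as an inner point. If $x(z_e)\leq c'$, then $\s[x(z_{e-1}),x(z_e)]$ is a block, and \eqref{eq:count} shows that $z_e$ has height in $(0,1)$. This is false, so $x(z_e)>c'$. In the same way, $x(z_0)<c$.

(ii) Let $z_0,\ldots,z_e$ be the chain of the span. We have $e\geq2$ by \eqref{eq:steps}. Suppose that $\delta>0$. By \eqref{eq:count}, the words $\s[x(z_j),x(z_{j+1})]$ have $p$ ones, except for the first and the last, which have $p+1$. Since $-\alpha<y(z_0)<0$, the first word begins with $1$. Since $1<y(z_e)<1+\alpha$, the last word ends with $1$. Changing these two letters to $0$ gives an abelian power containing $\s[x(z_0)+1,x(z_e)-1]$, and hence containing $w$.

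If $\delta<0$, then the first and last words have $p-1$ ones. Now $1<y(z_0)<2-\alpha$ and $\alpha-1<y(z_e)<0$, so the two extreme letters are $0$, and we change them to $1$.
\end{proof}

\section{Lemmas on Spans}\label{sec:lemmas}
In this section and the next, we fix $k\geq1$ and study the periods $m$ with $q_k\leq m<q_{k+1}$. We abbreviate
\[
q=q_k,\quad q'=q_{k-1},\quad Q=q_{k+1},\quad a=a_{k+1},\quad\theta=\theta_k,\quad H=1/\norm{q\alpha}=Q+\theta q,
\]
and we put $m_\ell=\ell q+q'$ and $d_\ell=a-\ell+\theta$ for $0\leq\ell\leq a$. Then
\begin{equation}\label{eq:area}
m_\ell+qd_\ell=H,\qquad\norm{m_\ell\alpha}=d_\ell/H .
\end{equation}

We normalize the picture in two ways. If $k$ is odd, we reflect $\Lambda$ and $\Gamma$ in the axis and replace $n$ by $-n$. Then we multiply all heights by $H$. Neither operation changes the spans or their numbers of steps. Now $\omega=(n,LH)$, and by \eqref{eq:cf} the vectors
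\[
u=(q,1),\qquad v_\ell=(m_\ell,-d_\ell)=v_0+\ell u
\]
form a basis of $\Lambda$ for each $\ell$. The coefficient $j$ of $v_0$ in a vector $(m,y)\in\Lambda$, written in the basis $u,v_0$, is called its \emph{index}. It satisfies $m-qy=jH$. Among the vectors with $1\leq m<Q$, those of index $0$ are the vectors $tu$ with $1\leq t\leq a$, and those of index $1$ are the vectors $v_\ell$ with $0\leq\ell<a$. We call these vectors \emph{principal}.

Define integers $A_\ell$ and $B$ by $\omega=A_\ell u-Bv_\ell$. Then $A_\ell=A_0+\ell B$, and \eqref{eq:area} gives
\begin{equation}\label{eq:AB}
B=Lq-n/H,\qquad A_\ell=Lm_\ell+nd_\ell/H .
\end{equation}
We assume that we are in one of the following two settings.
\begin{enumerate}[(I)]
\item We have $n=0$ and $L=1$, so that $B=q$ and $A_\ell=m_\ell$. Here $k\geq1$ is arbitrary.
\item We have $\abs{n}\norm{q'\alpha}<\frac12$, $B\geq2\abs{n}+4$, and $B(q-q')\geq3q+\abs{n}$.
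\end{enumerate}
For fixed $\omega$, condition (II) holds for all large $k$, because $B/q\to L$ and $q-q'\geq q_{k-2}\to\infty$. In both settings, we have $B\geq2$, $2\abs{n}\leq B$, $B=\near{Lq}$, and $A_\ell=\near{Lm_\ell}$.

\begin{definition}\label{def:admissible}
An integer $m\in[q,Q)$ is \emph{admissible} if either
\begin{itemize}
\item $m=m_\ell$ with $1\leq\ell<a$ and $(2B-1)d_\ell<LH$, or
\item $m=(\ell+1)q$ with $0\leq\ell<a$ and $2A_\ell-1<LH$.
\end{itemize}
\end{definition}

The number $q$ is always admissible, since $2A_0-1\leq2Lq'<LH$. So the admissible numbers are the numbers in $[q,Q)$ listed in Theorem~\ref{thm:main} in setting (I), and those listed in Theorem~\ref{thm:kappa} in setting (II).

Divide $\Gamma$ into cosets of $\Z u$, called \emph{rows}. Number them by integers so that adding a vector of index $j$ adds $j$ to the row number. The choice of row $0$ is free. Row $i$ contains one $u$-crossing $P_i$, namely its point with height in $(-1,0)$. Put $b_i=x(P_i)$. A point of row $i$ has position at most $b_i$ if it is below the axis, and at least $b_i+q$ if it is above. Since $v_a=(Q,-\theta)$, the point $P_{i+1}$ is $P_i+v_a$ or $P_i+v_a+u$. In particular,
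\begin{equation}\label{eq:gap}
b_{i+1}-b_i\geq Q .
\end{equation}

The index of $\omega$ is $-B$. Hence the $u$-span from $P_i$ ends at $P_{i+B}+u$. Let $e_i$ be its number of steps, and put
\[
U_i(\lambda,\lambda')=(b_i-\lambda q,\ b_{i+B}+q+\lambda'q),\qquad U_i=U_i(0,0).
\]
The $u$-spans are the intervals $U_i$. The $tu$-crossings are the points $P_i-\lambda u$ with $0\leq\lambda<t$, so the $tu$-spans are exactly the intervals
\begin{equation}\label{eq:multiples}
U_i(\lambda,\lambda')\quad\text{with}\quad0\leq\lambda,\lambda'<t\quad\text{and}\quad t\mid e_i+\lambda+\lambda' .
\end{equation}

In setting (I), the numbers $b_i$ are the positions of the singular factor of length $q$. The use of these positions, and the idea behind the next lemma, come from \cite[Sect.~4]{P}.

\begin{lemma}\label{lem:cover}
Let $t\geq1$.
\begin{enumerate}[(i)]
\item If $\lambda,\lambda'\geq0$ are integers with $\lambda+\lambda'<t$, then $U_i(\lambda,\lambda')$ lies in a $tu$-span.
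\item Every open interval with integer endpoints and length at most $(B-1)Q+tq+1$ lies in a $tu$-span.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Increase $\lambda$ and $\lambda'$ one unit at a time until both equal $t-1$. Their sum takes at least $t$ consecutive values, so at some point \eqref{eq:multiples} is satisfied.

(ii) Let $(c,c')$ be the interval, and choose $i$ with $b_i\leq c<b_{i+1}$. By \eqref{eq:gap}, we have $c'\leq b_{i+1}+(B-1)Q+tq\leq b_{i+B}+tq$. So the interval lies in $U_i(0,t-1)$, and (i) applies.
\end{proof}

The remaining two lemmas show that nonprincipal vectors can be disregarded.

\begin{lemma}\label{lem:few}
Let $v=(m,y)\in\Lambda$ have index $j\notin\{0,1\}$, where $1\leq m<Q$. If a $v$-span has $e$ steps, then $e\leq B+1$. If $j\geq3$, then $e<B/2+2$.
\end{lemma}
\begin{proof}
Since $1\leq m<H-1$, the number $q\abs{y}=\abs{jH-m}$ is at least $H+1$, and it is at least $2H+1$ if $j\geq3$. By \eqref{eq:steps} and \eqref{eq:AB},
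\[
e-2<\frac{LH}{\abs{y}}=\frac{BH+n}{q\abs{y}} .
\]
Both claims follow from $n\leq B/2$.
\end{proof}

\begin{lemma}\label{lem:others}
Let $v=(m,y)\in\Lambda$ have index $j\notin\{0,1\}$, where $m\in[q,Q)$ is not admissible. Put $t=\lfloor m/q\rfloor$. Then every $v$-span lies in a $tu$-span.
\end{lemma}
\begin{proof}
Consider a $v$-span from $z$ to $z'$ with $e$ steps, and let $z$ be in row $0$. Call the span \emph{short} if $e\leq q$ in setting (I), or if $e\leq B-1$ in setting (II). In setting (I), a short span has length at most
\[
qm=(q-1)m+m\leq(q-1)(Q-1)+tq+q-1=(B-1)Q+tq .
\]
In setting (II), it has length at most $(B-1)(Q-1)+\abs{n}\leq(B-1)Q$. So short spans are covered by Lemma~\ref{lem:cover}(ii).

\emph{Case $j\geq3$.} By Lemma~\ref{lem:few}, we have $e<B/2+2$. This gives $e\leq B$ for $B\geq2$, and $e\leq B-1$ for $B\geq4$. So the span is short.

\emph{Case $j\leq-1$.} Here $y>0$. The point $z+v$ is above the axis in row $j$, so $b_j<x(z)+m$. By \eqref{eq:gap}, we get $b_{j-1}<x(z)$. The point $z'-v$ is below the axis in row $i=(e-1)j+B$, so $b_i\geq x(z')-m$ and $b_{i+1}>x(z')$. If $(e-2)\abs{j}\geq2$, then $i+1\leq j-1+B$. The span then lies in $U_{j-1}$, and Lemma~\ref{lem:cover}(i) applies.

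Otherwise $e\leq2$, or $e=3$ and $j=-1$. Then the span is short, unless we are in setting (I) with $q=2$, $e=3$, and $j=-1$. In that case $q'=1$ and $m$ is odd, so $m=m_\ell$ for some $\ell$ with $1\leq\ell<a$. As $m$ is not admissible, we have $3d_\ell\geq H=m+2d_\ell$. Hence $d_\ell\geq m$, and the span has length $3m\leq H<Q+q$. Lemma~\ref{lem:cover}(ii) applies again.

\emph{Case $j=2$.} Write $v=2v_0+\nu u=(m,-d)$. Then $d=2d_0-\nu$ and $m=2q'+\nu q$. So $\nu\leq t$, and $m<Q$ gives $\nu\leq a-1$; in particular, $d>0$. The point $z$ is above the axis in row $0$, and $z'$ is below it in row $2e-B$. If $e\leq B$, then the span lies in $U_0$. By Lemma~\ref{lem:few}, we may thus assume that $e=B+1$.

Let $y_0=y(z)$ and $y_1=-y(z')$. Both numbers lie in $(0,d)$. From $z'=z+ev+\omega$ and $qd=2H-m$, we obtain
\[
y_0+y_1=d+g,\qquad\text{where}\quad g=Bd-LH=\frac{B(H-m)-n}{q}.
\]
In particular, $y_0>g$ and $y_1>g$. Put
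\[
\lambda=\max\{0,\lceil d_0-y_0\rceil\},\qquad\lambda'=\max\{0,\lceil d_0-y_1\rceil\}.
\]
The point $z+v_0+\lambda u$ is above the axis in row $1$, and $z'-v_0-\lambda'u$ is below it in row $B+1$. Since $q'<q$, it follows that the span lies in $U_1(\lambda,\lambda')$. By Lemma~\ref{lem:cover}(i), it remains to prove that $\lambda+\lambda'<t$.

This is clear if $\lambda=\lambda'=0$. If exactly one of them is positive, then $\lambda+\lambda'<d_0+1-g$. If both are positive, then
\[
\lambda+\lambda'<2d_0-(d+g)+2=\nu+2-g<d_0+1-g .
\]
So it suffices to show that $g\geq d_0+1-t=a-t+1+\theta$.

In setting (I), we have $g=Q-m+\theta q$. If $t=a$, then $Q-m\geq1$. If $t<a$, then $m\leq(t+1)q-1$ gives $Q-m\geq(a-t-1)q+q'+1\geq a-t+1$. In both cases the bound follows.

In setting (II), we have $H-m>(a-\nu)q-q'\geq(a-\nu)(q-q')$. Hence $g\geq3(a-\nu)\geq a-\nu+2>a-t+1+\theta$.
\end{proof}

\section{Idea of the Proof and Comparison of the Principal Spans}\label{sec:idea}
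By Lemma~\ref{lem:dictionary}, a number $m$ should be a minimum abelian period exactly when some span of period $m$ lies in no span of smaller period. Section~\ref{sec:lemmas} leaves two families to be compared: the spans of the vectors $tu$ and those of the vectors $v_\ell$.

Comparing lengths alone cannot settle this, since the two kinds of spans may be almost equally long. Instead we use the relation $\omega=A_\ell u-Bv_\ell$. It says that $A_\ell$ steps along $u$ and $B$ steps along $v_\ell$ differ by exactly one crossing of the strip. The two kinds of chains cross the strip in opposite directions, so the critical numbers of steps turn out to be $2A_\ell$ and $2B$.

\begin{lemma}\label{lem:semi}
Let $0\leq\ell<a$, and consider a $v_\ell$-span with $e$ steps. If $e\leq2B$, then it lies in a $u$-span. If $e>2B$, then it lies in no $tu$-span with $t\leq\ell+1$.
\end{lemma}
\begin{proof}
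Let the span go from $z$ to $z'$, with $z$ in row $0$. Then $z$ is above the axis, and $z'$ is below it in row $e-B$. If $e\leq2B$, then $b_0<x(z)$ and $x(z')\leq b_B$, so the span lies in $U_0$.

Let $e>2B$. The point $z+v_\ell$ is below the axis in row $1$, and $z'-v_\ell$ is above it in row $e-B-1\geq B$. Hence
\[
b_1\geq x(z)+m_\ell,\qquad b_B+q\leq x(z')-m_\ell .
\]
As $\ell q<m_\ell$, the interval $U_i(\ell,\ell)$ begins after $x(z)$ if $i\geq1$, and it ends before $x(z')$ if $i\leq0$. By \eqref{eq:multiples}, every $tu$-span with $t\leq\ell+1$ lies in one of these intervals.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $0\leq\ell<a$. If $e_i\leq2A_\ell$, then $U_i(\ell,\ell)$ lies in a $v_\ell$-span. If $e_i>2A_\ell$, then $U_i$ lies in no $v_\ell$-span.
\end{lemma}
\begin{proof}
Write $v=v_\ell$, $A=A_\ell$, $P=P_i$, and $P'=P_{i+B}+u=P+e_iu-\omega$. Then $U_i=(x(P),x(P'))$ and $-1<y(P)<0<y(P')<1$.

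Suppose that $e_i\leq2A$. Since $d_\ell>1$, the point $P-v$ is a $v$-crossing. Its span begins at $x(P)-m_\ell$ and ends at the first point of $P+\omega+\Z v$ that is below the axis. The point
\[
P+\omega+2Bv=P'+(2A-e_i)u
\]
is still above the axis, and its position is at least $x(P')$. So the span ends at $x(P')+m_\ell$ or later, and it contains $U_i(\ell,\ell)$.

Conversely, suppose that $U_i$ lies in a $v$-span from $z$ to $z'=z+ev+\omega$. Write
\[
z+v=P+fu+gv,\qquad z'-v=P'+f'u+g'v
\]
with integer coefficients. The point $z$ is above the axis and $x(z)\leq b_i$, so its row number is less than $i$. Hence $g\leq0$. As $z+v$ is below the axis, we have $y(P)+f-gd_\ell<0$, and therefore $f\leq0$.

Similarly, $z'$ is below the axis and $x(z')>b_{i+B}$, so its row number exceeds $i+B$. Hence $g'\geq0$. As $z'-v$ is above the axis, we have $y(P')+f'-g'd_\ell>0$, and therefore $f'\geq0$.

Now compare the coefficients of $u$, in the basis $u,v$, on the two sides of $(z'-v)-(z+v)=(e-2)v+\omega$. We get $e_i-A+f'-f=A$, so $e_i\leq2A$.
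\end{proof}

We can now prove the statement on which both main theorems rest.

\begin{proposition}\label{prp:key}
Let $q\leq m<Q$.
\begin{enumerate}[(i)]
\item If $m$ is not admissible, then every span of period $m$ lies in a span of a principal vector with period less than $m$.
\item If $m$ is admissible, then some span of a principal vector has period $m$, has at least $B+1$ steps, and lies in no span of smaller period.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:steps}, for $1\leq\ell<a$ the number $m_\ell$ is admissible if and only if some $v_\ell$-span has more than $2B$ steps. Likewise, for $0\leq\ell<a$ the number $(\ell+1)q$ is admissible if and only if $e_i>2A_\ell$ for some $i$.

(i) Consider a $v$-span of period $m$. If $v=v_\ell$, then the span lies in a $u$-span by Lemma~\ref{lem:semi}, and $q<m$. If $v=(\ell+1)u$, then it lies in a $v_\ell$-span by \eqref{eq:multiples} and Lemma~\ref{lem:mult}, and $m_\ell<m$. If $v$ is not principal, then by Lemma~\ref{lem:others} it lies in a $tu$-span with $tq\leq m$. Either $tq<m$, or the previous case applies to this $tu$-span.

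(ii) We first find a span that lies in no principal span of smaller period.

Let $m=m_\ell$, and take a $v_\ell$-span with the largest possible number $e$ of steps. Then $e>2B$. By Lemma~\ref{lem:semi}, it lies in no $tu$-span with $tq<m$. If $\ell'<\ell$, then $d_{\ell'}>d_\ell$, so by \eqref{eq:steps} the $v_{\ell'}$-spans have at most $e$ steps. Their length is at most $em_{\ell'}+n<em+n$, so they are shorter than our span.

Let $m=tq$ with $t=\ell+1$. Choose $i$ with $e_i>2A_\ell$, and take the $tu$-span $U_i(\ell,\lambda')$, where $\lambda'$ is determined by \eqref{eq:multiples}. It contains $U_i$, and $A_{\ell'}\leq A_\ell$ for $\ell'\leq\ell$. So by Lemma~\ref{lem:mult} it lies in no $v_{\ell'}$-span with $m_{\ell'}<m$. Now let $t'<t$, and consider a $t'u$-span that starts in row $i'$. If $i'\geq i$, then it begins after $b_i-\ell q$. If $i'<i$, then it ends no later than $b_{i+B}-Q+t'q<b_{i+B}$. In neither case does it contain our span. Finally, since $H>tq+1$, the number $e$ of steps of our span satisfies $e>LH/t=(BH+n)/(tq)\geq B$.

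In both cases, the chosen span has at least $B+1$ steps, so its length is at least $(B+1)m-\abs{n}$. By Lemma~\ref{lem:few}, a nonprincipal span of period less than $m$ has length at most $(B+1)(m-1)+\abs{n}$. This is smaller, because $2\abs{n}\leq B$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}
In this section $\omega=(0,1)$, and heights have their original meaning. Spans have integer endpoints. So for integers $c$ and $c'$ with $c'-c\geq2$, the interval $[c+1,c'-1]$ lies in a span if and only if $(c,c')$ does.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A single letter has minimum abelian period $1$. Let $2\leq m<a_1$ and $v=(m,m\alpha-1)$. Take a $v$-span $(c,c')$ with the largest number of steps, which is at least $3$, and put $w=\s[c+1,c'-1]$. By Lemma~\ref{lem:dictionary}(ii), the word $w$ has abelian period $m$. It contains the word between the first two inner points of the chain, so it contains the letter $1$.

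Suppose that $\mu_w=m'<m$. The blocks then have $p'\geq1$ ones, so $\abs{m'\alpha-p'}>\abs{m\alpha-1}$. By \eqref{eq:steps}, all spans of the vector $(m',m'\alpha-p')$ are shorter than $(c,c')$. This contradicts Lemma~\ref{lem:dictionary}(i). Thus $m\in\AP_\alpha$.

Now let $m\geq a_1=q_1$, and choose $k\geq1$ with $q_k\leq m<q_{k+1}$. We are in setting (I), and we must show that $m\in\AP_\alpha$ if and only if $m$ is admissible. The heights of the principal vectors are at most $\norm{q_{k-1}\alpha}\leq\alpha$ in absolute value, so Lemma~\ref{lem:dictionary}(ii) applies to all of them.

Suppose that $m$ is not admissible and that $\mu_w=m$ for some $w=\s[c,c']$. By Lemma~\ref{lem:dictionary}(i), the interval $[c,c']$ lies in a span of period $m$. By Proposition~\ref{prp:key}(i), it lies in a principal span of smaller period. Then $\mu_w<m$ by Lemma~\ref{lem:dictionary}(ii), a contradiction.

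Suppose that $m$ is admissible. Let $(c,c')$ be the span given by Proposition~\ref{prp:key}(ii), and put $w=\s[c+1,c'-1]$. Then $\mu_w\leq m$ by Lemma~\ref{lem:dictionary}(ii). If $\mu_w<m$, then Lemma~\ref{lem:dictionary}(i) would put $(c,c')$ inside a span of smaller period. So $\mu_w=m$.
\end{proof}

The two inequalities of Theorem~\ref{thm:main} can be expressed through a single quantity.

\begin{proposition}\label{prp:half}
Let $k\geq1$ and $1\leq\ell<a_{k+1}$, and put $\Delta=(2\ell-a_{k+1})q_k+q_{k-1}-\theta_kq_k$. Then
\[
(\ell+1)q_k\in\AP_\alpha\iff\Delta<1,\qquad
q_{k+1,\ell}\in\AP_\alpha\iff\Delta>-(a_{k+1}-\ell+\theta_k).
\]
In particular, at least one of these two numbers is in $\AP_\alpha$. The number $(\ell+1)q_k$ is in $\AP_\alpha$ if $2\ell<a_{k+1}$, and it is not if $2\ell>a_{k+1}$.
\end{proposition}
\begin{proof}
In the notation of Section~\ref{sec:lemmas}, we have $\Delta=2m_\ell-H$. So $2m_\ell-1<H$ is equivalent to $\Delta<1$. By \eqref{eq:area}, the inequality $(2q-1)d_\ell<H$ is equivalent to $\Delta>-d_\ell$. If $2\ell<a$, then $\Delta<q'-q<0$. If $2\ell>a$, then $\Delta>q'\geq1$.
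\end{proof}

\begin{example}
The criterion accounts for the computer observations in \cite[Sect.~5]{P}. For $\alpha=[0;2,1,2,3,\overline1]$, the period $6=2q_2$ is missing because $1/\norm{3\alpha}\approx8.83<9$. For $\alpha=[0;2,3,2,\overline1]$, the period $9=q_{3,1}$ is missing because $13\norm{9\alpha}\approx1.03>1$. For $\alpha=[0;2,6,\overline1]$ and $\alpha=[0;2,5,\overline1]$, the period $8=4q_1$ requires $1/\norm{2\alpha}>13$. The two values are about $14.24$ and $12.24$, so it occurs only for the first slope.
\end{example}

\begin{corollary}\label{cor:sharp}
All numbers listed in Theorem~\ref{thm:old} belong to $\AP_\alpha$ if and only if, for every $k\geq1$, either $a_{k+1}=1$, or $a_{k+1}=2$ and $-1-\theta_k<q_{k-1}-\theta_kq_k<1$.
\end{corollary}
\begin{proof}
If $a_{k+1}\geq3$, then $a_{k+1}q_k\notin\AP_\alpha$ by Proposition~\ref{prp:half}. If $a_{k+1}=2$, then only $\ell=1$ has to be considered, and $\Delta=q_{k-1}-\theta_kq_k$.
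\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pell}]
For $\alpha=[0;\overline2]$, we have $\theta_k=\alpha$ and $q_{k-1}=p_k$. Hence $\abs{q_{k-1}-\theta_kq_k}=\norm{q_k\alpha}<1$, and Corollary~\ref{cor:sharp} applies.
\end{proof}

In \cite{P}, the slope of the Fibonacci word is characterized by a property of its abelian periods. It turns out that every slope can be recovered from its abelian period set.

\begin{theorem}\label{thm:rigid}
Let $\alpha,\beta\in(0,\frac12)$ be irrational. If $\AP_\alpha$ and $\AP_\beta$ differ in only finitely many elements, then $\alpha=\beta$.
\end{theorem}
\begin{proof}
Put $S=\AP_\alpha$. The least element of $S$ that exceeds $q_k$ and is not divisible by $q_k$ is congruent to $q_{k-1}$ modulo $q_k$. Moreover, $q_k/q_{k-1}=[a_k;a_{k-1},\ldots,a_1]$ determines $k$ and $a_1,\ldots,a_k$, because $a_1\geq2$. So it suffices to identify infinitely many of the numbers $q_k$ from the large elements of $S$.

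The number $\Delta$ of Proposition~\ref{prp:half} increases with $\ell$. So the multiples of $q_k$ in $S\cap[q_k,q_{k+1})$ are $q_k,\ldots,tq_k$ for some $t$, and $q_{k+1,\ell}\in S$ for $t\leq\ell\leq a_{k+1}$. Hence consecutive elements of $S\cap[q_k,q_{k+1}]$ differ by at most $q_k$. It follows that if $m$ and $2m$ are consecutive in $S$, then $m$ is one of the $q_k$. If there are infinitely many such $m$, we are done.

Otherwise, $q_k+q_{k-1}\in S$ for all large $k$. If $a_{k+1}\geq3$, this forces $q_k-q_{k-1}<2$ by Proposition~\ref{prp:half}. So $a_{k+1}\leq2$ for all large $k$. Then a large $m$ with $m,2m\in S$ must be one of the $q_k$. Indeed, the alternative is that $a_{k+1}=2$ and $m\in\{q_k+q_{k-1},2q_k\}$. In that case $2m$ lies in $(q_{k+1},2q_{k+1})$ and differs from $q_{k+1}+q_k$, the only element of $S$ in this interval. Again we are done if there are infinitely many such $m$.

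In the remaining case, the large elements of $S$ are exactly the large denominators of convergents and semiconvergents. The differences of consecutive elements are then the numbers $q_k$.
\end{proof}

\section{The $\kappa$-abelian Periods}\label{sec:kappa}
Fix $\kappa\geq2$. Two words $w$ and $w'$ are \emph{$\kappa$-abelian equivalent} if $\abs{w}_f=\abs{w'}_f$ for all nonempty words $f$ of length at most $\kappa$. For words of length at least $\kappa-1$, this holds if and only if they have the same prefix and the same suffix of length $\kappa-1$ and $\abs{w}_f=\abs{w'}_f$ for all $f$ of length $\kappa$ \cite[Lemma~2.3]{KSZ}. A word has \emph{$\kappa$-abelian period} $m$ if it is a factor of a product of $\kappa$-abelian equivalent blocks of length $m$. This is the first of the two definitions discussed in \cite[Sect.~6]{P}. We do not consider the second.

The following lemma is \cite[Prop.~2.8]{KSZ} when the two words are themselves factors of slope $\alpha$. We need it under a weaker hypothesis.

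\begin{lemma}\label{lem:local}
Let $w$ and $w'$ have length at least $\kappa$, and suppose that all their factors of length $\kappa$ are factors of slope $\alpha$. If $w$ and $w'$ have the same Parikh vector, the same prefix of length $\kappa-1$, and the same suffix of length $\kappa-1$, then they are $\kappa$-abelian equivalent.
\end{lemma}
\begin{proof}
Consider the Rauzy graph whose vertices and edges are the factors of slope $\alpha$ of lengths $\kappa-1$ and $\kappa$. It is connected and has $\kappa$ vertices and $\kappa+1$ edges. So its real circulations form a rational space $V$ of dimension $2$. Let $\phi$ be the linear map that sends each edge to the Parikh vector of its last letter. The frequencies of the edges in $\s$ form a circulation with image $(1-\alpha,\alpha)$. Since $\phi(V)$ is a rational subspace, it must equal $\R^2$. So $\phi$ is injective on $V$.

The words $w$ and $w'$ describe paths with the same endpoints. The difference of their edge counts is thus an element of $V$ in the kernel of $\phi$, and hence it is zero.
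\end{proof}

As in \cite{PW}, we use the arcs into which the points $i\alpha$, $\abs{i}<\kappa$, divide $\R/\Z$. An arc $J$ that runs in the positive direction from $-i_1\alpha$ to $-i_2\alpha$, where $\abs{i_1},\abs{i_2}<\kappa$, gives a vector $\omega_J=(i_1-i_2,\abs{J})\in\Lambda$. This vector depends only on the length $\abs{J}$. From now on, spans are defined with the vector $\omega=(n,L)$ of the longest arcs. Note that $\abs{n}<2\kappa$.

\begin{lemma}\label{lem:dictionary2}
There exists $\varepsilon\in(0,\frac12)$ such that the following holds for all $v=(m,\delta)\in\Lambda$ with $m\geq1$ and $\abs{\delta}<\varepsilon$, and for all $w=\s[c,c']$.
\begin{enumerate}[(i)]
\item If $[c,c']$ lies in a $v$-span, then $w$ has $\kappa$-abelian period $m$.
\item If $w$ has $\kappa$-abelian period $m$ and $\abs{w}\geq3m$, then $[c,c']$ lies in a $v$-span.
\end{enumerate}
\end{lemma}
\begin{proof}
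Choose $\varepsilon$ smaller than $L$ and smaller than $\norm{i\alpha}$ for $1\leq i\leq4\kappa$. Then $m>4\kappa$. One more condition on $\varepsilon$ is imposed at the end.

Put $p=m\alpha-\delta$, and call $i$ a \emph{defect} if $h(i+m)-h(i)\neq p$. Equivalently, $\xi_i+\delta\notin(0,1)$, so the defects are the positions of the $v$-crossings. The numbers $\xi_i$ belonging to defects lie in an interval of length $\abs{\delta}$. Hence distinct defects are more than $4\kappa$ apart.

(i) Let $(c_0,c_1)$ be the span and $z_0,\ldots,z_e$ its chain. Then $e\geq2$, and $c_0$ and $c_1-m$ are defects. Let $J$ be a longest arc, running from $-i_1\alpha$ to $-i_2\alpha$, and put $r_j=x(z_j)-i_1$. Then
\[
c_0\in\{r_0+i_1,r_0+i_2\},\qquad c_1\in\{r_e+i_1,r_e+i_2\}.
\]
We have $\xi_{r_j}\equiv y(z_j)-i_1\alpha\pmod 1$. So for $1\leq j\leq e-2$, the segment from $\xi_{r_j}$ to $\xi_{r_j}+\delta$ stays inside $J$. This means that $r_j+i$ is not a defect when $1\leq j\leq e-2$ and $\abs{i}<\kappa$.

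Define $h^*(c_0)=h(c_0+m)-p$ and $h^*(c_1)=h(c_1-m)+p$, and let $h^*=h$ elsewhere. Since defects are far apart,
\[
h^*(i)=h(i+m)-p\ \text{ if }\abs{i-c_0}\leq2\kappa,\qquad
h^*(i)=h(i-m)+p\ \text{ if }\abs{i-c_1}\leq2\kappa .
\]
Therefore the differences $h^*(i+1)-h^*(i)$ form a binary word $\s^*$ all of whose factors of length $\kappa$ are factors of slope $\alpha$. Moreover,
\[
h^*(r_{j+1}+i)=h^*(r_j+i)+p\qquad(0\leq j<e,\ \abs{i}<\kappa).
\]
So each word $\s^*[r_j,r_{j+1}]$ has $p$ ones, and $\s^*[r_j-\kappa+1,r_j+\kappa-1]$ is the same word for all $j$ with $0\leq j\leq e$. By Lemma~\ref{lem:local}, the $e$ words $\s^*[r_j,r_{j+1}]$ are $\kappa$-abelian equivalent. Add one more copy of any of them at each end of their product. The result contains $\s^*[r_0-\kappa+1,r_e+\kappa-1]$. Hence it contains $\s^*[c_0+1,c_1-1]=\s[c_0+1,c_1-1]$, and so it contains $w$.

(ii) The word $w$ contains two adjacent blocks $\s[r-m,r]$ and $\s[r,r+m]$. If they have $p'$ ones each, then $\abs{m\alpha-p'}<\frac12$ by \eqref{eq:count}, so $p'=p$. All blocks share their prefix and their suffix of length $\kappa-1$. Hence every factor of $w$ of length $m$ that starts at a position congruent to $r+i$ modulo $m$, where $\abs{i}<\kappa$, has $p$ ones. In other words, no defect in $[c,c'-m]$ is congruent to such a number $r+i$.

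Let $J$ be the arc containing $\xi_r$, running from $-i_1\alpha$ to $-i_2\alpha$. There is a point $Z\in\Gamma$ with position $r+i_1$ and height in $(0,\abs{J})$. The point $Z-\omega_J$ has position $r+i_2$ and is below the axis. Suppose that $\delta>0$. Let $z$ be the last point of $Z+\Z v$ below the axis, and let $z'$ be the first point of $Z-\omega_J+\Z v$ above it. Then $x(z)$ is a defect congruent to $r+i_1$, and it is at most $c'-m$. So $x(z)<c$. Likewise, $x(z')-m$ is a defect congruent to $r+i_2$, and it is at least $c$. So $x(z')>c'$.

Thus $[c,c']$ lies in a $v$-span defined with $\omega_J$ in place of $\omega$. If $\delta<0$, we reach the same conclusion by exchanging the roles of $Z$ and $Z-\omega_J$ and of the two sides of the axis. If $\abs{J}=L$, the proof is complete.

Otherwise, let $L'$ be the largest arc length less than $L$, and put $\gamma=(L-L')/2$. By \eqref{eq:steps},
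\[
c'-c<(L'/\abs{\delta}+2)m+2\kappa .
\]
Since $\alpha$ is irrational, there is a number $T$, depending only on $\alpha$ and $\gamma$, with the following property. Among any $T$ consecutive positions, $\Gamma$ has a point with height in $(0,\gamma)$ and a point with height in $(-\gamma,0)$. Take such a point $Y$ with position in $[c-T,c)$ and with height of the same sign as $\delta$. The $v$-span from the crossing in $Y+\Z v$ begins before $c$. It continues for more than $(L-\gamma)/\abs{\delta}$ steps after $Y$, so it ends beyond
\[
c-T+(L'+\gamma)m/\abs{\delta}-2\kappa .
\]
This exceeds $c'$ provided that $\varepsilon\leq\gamma/(T+4\kappa+2)$, which we may assume.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Let $\varepsilon$ be as in Lemma~\ref{lem:dictionary2}, and put $C=1/\varepsilon+2$. We first note the following fact.
\begin{quote}
$(*)$\quad If $w=\s[c,c']$ has $\kappa$-abelian period $m$ and $\abs{w}\geq Cm$, then $[c,c']$ lies in a span of period $m$.
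\end{quote}
Indeed, $w$ also has abelian period $m$. Lemma~\ref{lem:dictionary}(i) and \eqref{eq:steps}, both applied with the vector $(0,1)$, give $\abs{w}<(1/\abs{\delta}+2)m$ for some $(m,\delta)\in\Lambda$. So $\abs{\delta}<\varepsilon$, and Lemma~\ref{lem:dictionary2}(ii) applies.

Choose $k_0$ so that for all $k\geq k_0$ we are in setting (II), and moreover $\norm{q_{k-1}\alpha}<\varepsilon$, $q_k\geq\abs{n}$, and $B\geq C+3$. Then Lemma~\ref{lem:dictionary2}(i) applies to all principal vectors. Let $k\geq k_0$ and $q_k\leq m<q_{k+1}$.

Suppose that $m$ is not admissible, so that $m>q_k$. Let $w=\s[c,c']$ have $\kappa$-abelian period $m$. If $\abs{w}\geq Cm$, then $[c,c']$ lies in a principal span of period less than $m$, by $(*)$ and Proposition~\ref{prp:key}(i). If $\abs{w}<Cm$, then $(c-1,c'+1)$ has length at most $(B-1)q_{k+1}$, so it lies in a $u$-span by Lemma~\ref{lem:cover}(ii). In both cases, $w$ has a $\kappa$-abelian period less than $m$.

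Suppose that $m$ is admissible. Let $(c,c')$ be the span given by Proposition~\ref{prp:key}(ii), and put $w=\s[c+1,c'-1]$. This word has $\kappa$-abelian period $m$, and $\abs{w}\geq(B+1)m-\abs{n}-2\geq Cm$. If it had a smaller $\kappa$-abelian period, then $(*)$ would put $(c,c')$ inside a span of smaller period. So its minimum $\kappa$-abelian period is $m$.
\end{proof}

The slope of the Fibonacci word is $[0;2,\overline1]$, so cases (ii) and (iii) of Theorem~\ref{thm:kappa} are empty for it.

\begin{corollary}
For every $\kappa$, the set of minimum $\kappa$-abelian periods of the factors of the Fibonacci word differs from the set of Fibonacci numbers in only finitely many elements.
\end{corollary}

Peltomäki's example with $\kappa=7$ shows that the threshold $k_0$ in Theorem~\ref{thm:kappa} cannot be removed. For $\kappa\geq2$, we have not determined which of the finitely many periods below $q_{k_0}$ occur.

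\end{document}
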